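\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obser}[thm]{Observation}
\newtheorem*{mainthm}{Theorem}

\theoremstyle{remark}
\newtheorem*{notat}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Topological fractals via bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Karasov\'a and Vejnar that Peano continua with uncountably many local cut points are topological fractals. The proof recovers both of their bounds: three witnessing maps suffice, and two suffice if there are uncountably many cut points. All our maps factor through the interval and are given by a single formula.
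\end{abstract}

\section{Introduction}

Finitely many contractions of a complete metric space determine an attractor, that is, a nonempty compact set which equals the union of its images under these maps \cite{Hutchinson}. A topological counterpart of this notion arises if one only asks that long compositions of the maps have small images.

\begin{notat}
For a family $\F$ of self-maps of a set, $\F^k$ stands for the family of all compositions of $k$ members of $\F$, repetitions being allowed.
\end{notat}

\begin{defn}
A compact metric space $X$ is a topological fractal if it admits a finite family $\F$ of continuous self-maps such that
\[
X=\bigcup_{f\in\F}f(X)\qquad\text{and}\qquad \lim_{k\to\infty}\ \max_{f\in\F^k}\diam f(X)=0.
\]
We refer to the members of $\F$ as witnessing maps, and to the least possible size of $\F$ as the witnessing number of $X$.
\end{defn}

Connected topological fractals are Peano continua, and the converse is an open problem going back to Hata \cite{Hata}. The answer is known to be positive for Peano continua with a free arc \cite{Dumitru,NowakFM} and, more generally, for those containing a self-regenerating fractal with nonempty interior \cite{Nowak}. Karasov\'a and Vejnar \cite{KV} extended the free arc case in another direction. Our aim is to give a simple proof of their result, which we obtain in Theorems \ref{thmcut} and \ref{thmlocal}:

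\begin{mainthm}[Karasov\'a, Vejnar]
If a Peano continuum $X$ has uncountably many local cut points, then $X$ is a topological fractal with witnessing number at most three. If $X$ has uncountably many cut points, then its witnessing number is two.
\end{mainthm}

The bound three is optimal, as Vejnar \cite{Vejnar} has recently shown that two maps are not enough for the circle.

The only earlier proof known to us is the one in \cite{KV}. It uses a theorem of Whyburn on the order of cut points to decompose $X$ into a Cantor set and a null sequence of Peano continua, and it defines the witnessing maps piece by piece. For local cut points, a special system of maps of the circle is lifted through a monotone map. Contractivity is then checked by regrouping compositions into nine auxiliary maps.

We need no decomposition of $X$, no lifting and no regrouping. Our witnessing maps are
\[
f_i(x)=\beta(i+u(x)),\qquad i=0,\dots,n-1,
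\]
where $u:X\to[0,1]$ and $\beta:[0,n]\to X$ are continuous surjections such that the real function $u\circ\beta$ is a contraction. To find them, it is enough to fill $X$ by a curve along which $u$ has variation less than $n$. Cut points allow variation one and local cut points allow variation two, which accounts for the numbers two and three.

Several ingredients have predecessors. Lemma \ref{criterion} is modelled on the fact that rectifiable curves are attractors \cite{Sanders,StachoSzabo}, with length now measured only through $u$. Maps factoring through an interval serve to cover a part of the space in \cite{Nowak}, where a tent function is also used, and in \cite{KV}, where the Cantor staircase is composed with a space-filling curve. From \cite{KV} we also take the counting argument of Observation \ref{pigeonhole} and the idea of working with a Cantor set of separating points. Blowing up countably many points to intervals, as in Lemma \ref{curve}, is the classical device of Denjoy.

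\section{Preliminaries}

We write $I=[0,1]$ and $\N=\{1,2,\dots\}$. The closure and the boundary of a set $W$ are $\cl(W)$ and $\partial W$. By a \emph{continuum} we mean a nonempty compact connected metric space, and by a \emph{Peano continuum} a locally connected one. A point $x$ of a continuum $X$ is a \emph{local cut point} if $U\setminus\{x\}$ is disconnected for some connected neighborhood $U$ of $x$. It is a \emph{cut point} if this happens for $U=X$. An \emph{arc from $a$ to $b$} is a continuous injection $\alpha$ defined on $I$ with $\alpha(0)=a$ and $\alpha(1)=b$.

We use two textbook theorems on Peano continua.

\begin{thm}[Hahn, Mazurkiewicz; {\cite[Theorem 8.18]{Nadler}}]\label{HM}
A metric space is a Peano continuum if and only if it is a continuous image of $I$.
\end{thm}

\begin{thm}[{\cite[Theorem 8.26]{Nadler}}]\label{arcs}
Any two distinct points of a connected open subset of a Peano continuum are joined by an arc within this subset.
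\end{thm}

Recall also that every uncountable compact metric space contains a copy of the Cantor set \cite[Theorem 13.6]{Kechris}. Hence it carries a Borel probability measure vanishing on singletons, namely a copy of the coin-tossing measure.

The \emph{variation} $\Var(g)$ of a real function $g$ on a compact interval is the supremum of the sums $\sum_j|g(t_j)-g(t_{j-1})|$ over all finite increasing sequences $(t_j)$ in the interval. If $g:I\to\R$ is continuous and $\Var(g)<\infty$, then $V(t)=\Var(g|_{[0,t]})$ is continuous and $|g(t)-g(s)|\le V(t)-V(s)$ for $s\le t$ \cite[Chapter VIII]{Natanson}. A nondecreasing surjection $\varphi:I\to I$ is always continuous and satisfies $\Var(g\circ\varphi)=\Var(g)$.

Our first lemma turns a bound on variation into witnessing maps.

\begin{lemma}\label{criterion}
Let $X$ be a compact metric space, let $n\in\N$, and let $u:X\to I$ and $\gamma:I\to X$ be continuous surjections with $\Var(u\circ\gamma)<n$. Then $X$ is a topological fractal with witnessing number at most $n$.
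\end{lemma}

\begin{proof}
Let $V(t)$ be the variation of $u\circ\gamma$ on $[0,t]$. Choose $0<q<1$ and $c>0$ with $V(1)+c=qn$. Then $h(t)=(V(t)+ct)/q$ is a homeomorphism of $I$ onto $[0,n]$, and for $s\le t$ we have
\[
|u(\gamma(t))-u(\gamma(s))|\le V(t)-V(s)\le q\,(h(t)-h(s)).
\]
So $\beta=\gamma\circ h^{-1}$ maps $[0,n]$ continuously onto $X$, and $u\circ\beta$ is $q$-Lipschitz. Let $\F$ consist of the maps
\[
f_i(x)=\beta(i+u(x)),\qquad i=0,\dots,n-1.
\]
Their images $\beta([i,i+1])$ cover $X$, and
\[
|u(f_i(x))-u(f_i(y))|\le q\,|u(x)-u(y)|\qquad\text{for } x,y\in X.
\]
By induction, $\diam u(f(X))\le q^k$ for every $f\in\F^k$. Thus for each $f_i\circ f\in\F^{k+1}$ the set $f_i(f(X))$ is the image under $\beta$ of a set of diameter at most $q^k$. Since $\beta$ is uniformly continuous, $\F$ is a family of witnessing maps.
\end{proof}

The second lemma extends a path to a space-filling curve by inserting detours along which $u$ does not change.

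\begin{lemma}\label{curve}
Let $X$ be a Peano continuum and let $\alpha:I\to X$ and $u:X\to I$ be continuous. If $u$ is locally constant on $X\setminus\alpha(I)$, then there is a continuous surjection $\gamma:I\to X$ with $\Var(u\circ\gamma)=\Var(u\circ\alpha)$.
\end{lemma}

\begin{proof}
Take a continuous surjection $\sigma:I\to X$ (Theorem \ref{HM}). The set $\sigma^{-1}(X\setminus\alpha(I))$ is a proper open subset of $I$. Let $T_n$, $n\in M\subseteq\N$, list the closures of its components without repetition. These intervals have the following properties.
\begin{itemize}
\item[(a)] The sets $\sigma(T_n)$ cover $X\setminus\alpha(I)$.
\item[(b)] Each $T_n$ has an endpoint $e_n$ with $\sigma(e_n)=\alpha(r_n)$ for some $r_n\in I$.
\item[(c)] The function $u$ is constant on $\sigma(T_n)$, since $u\circ\sigma$ is continuous on $T_n$ and locally constant between its endpoints.
\item[(d)] If $M$ is infinite, then $\diam\sigma(T_n)\to0$, since the lengths of the $T_n$ have a finite sum and $\sigma$ is uniformly continuous.
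\end{itemize}

Let $\varphi:I\to I$ be a nondecreasing surjection such that every $\varphi^{-1}(r_n)$ is a nondegenerate interval. For instance, put
\[
\psi(r)=\frac12\Bigl(r+\sum_{n:\,r_n<r}2^{-n}\Bigr),\qquad \varphi(t)=\sup\{r\in I:\psi(r)\le t\};
\]
then $\varphi(\psi(r))=r$ for $r\in I$, and $\varphi=r_n$ on $[\psi(r_n),\psi(r_n)+2^{-n-1}]\subseteq I$. Choose pairwise disjoint nondegenerate closed intervals $J_n\subseteq\varphi^{-1}(r_n)$. This is possible even if some of the $r_n$ coincide, as a nondegenerate interval contains infinitely many disjoint ones.

Define $\gamma=\alpha\circ\varphi$ outside $\bigcup J_n$. On $J_n$, let $\gamma$ traverse the path $\sigma|_{T_n}$ from $e_n$ to the other endpoint and back. By (b), this loop agrees with $\alpha\circ\varphi$ at both ends of $J_n$. So changing $\alpha\circ\varphi$ in this way only for $n\le k$ gives a continuous map $\gamma_k$. By (d), the maps $\gamma_k$ converge uniformly to $\gamma$, and hence $\gamma$ is continuous.

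The image of $\gamma$ contains every $\sigma(T_n)$, in particular every $\alpha(r_n)$. It contains the remaining points of $\alpha(I)$ because $\varphi$ is onto. So $\gamma$ is onto by (a). Finally, (b) and (c) give $u\circ\gamma=u\circ\alpha\circ\varphi$, whence $\Var(u\circ\gamma)=\Var(u\circ\alpha)$.
\end{proof}

\section{Main results}

By the two lemmas, all we need is a continuous function from $X$ onto $I$ which is locally constant off an arc and has small variation along it. In Observation \ref{pigeonhole} we find two points which are separated, within an open set $P$, by each of uncountably many points. Proposition \ref{staircase} then provides such a function on $P$. For cut points we have $P=X$ and Theorem \ref{thmcut} is immediate. In Theorem \ref{thmlocal} we fold the function once, so that it can be extended by zero.

\begin{notat}
Let $P$ be a connected open subset of a Peano continuum and let $a,x\in P$. We write $D_P(a,x)$ for the intersection of all continua in $P$ which contain both $a$ and $x$. Such continua exist by Theorem \ref{arcs}, so $D_P(a,x)$ is compact. Note that $D_P(a,a)=\{a\}$.
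\end{notat}

\begin{obser}\label{pigeonhole}
If a Peano continuum $X$ has uncountably many local cut points, then $D_P(a,b)$ is uncountable for some connected open $P\subseteq X$ and some $a,b\in P$. If $X$ has uncountably many cut points, one can take $P=X$.
\end{obser}

\begin{proof}
Fix a countable dense set $Q\subseteq X$ and a countable base $\mathcal B$ of connected open sets. Let $x$ be a local cut point. It has a connected neighborhood $U$ such that $U\setminus\{x\}=G\cup H$, where $G,H$ are nonempty, disjoint and open in $U$. Neither $G$ nor $H$ is closed in $U$, so $x\in\cl(G)\cap\cl(H)$.

Choose $P\in\mathcal B$ with $x\in P\subseteq U$. The sets $P\cap G$ and $P\cap H$ are nonempty and open in $X$, so they contain points $a\in Q$ and $b\in Q$, respectively. No connected subset of $P\setminus\{x\}$ contains both $a$ and $b$, and thus $x\in D_P(a,b)$. As there are only countably many triples $(P,a,b)$, one of them serves uncountably many $x$. For cut points the same argument works with $U=P=X$.
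\end{proof}

\begin{prop}\label{staircase}
Let $P$ be a connected open subset of a Peano continuum $X$, and let $a,b\in P$ be such that $D_P(a,b)$ is uncountable. Then there are an arc $\alpha:I\to P$ and a continuous function $v:P\to I$ such that $v$ is locally constant on $P\setminus\alpha(I)$ and $v\circ\alpha:I\to I$ is a nondecreasing surjection.
\end{prop}

\begin{proof}
Since $a\ne b$, there is an arc $\alpha$ in $P$ from $a$ to $b$. Let $\mu$ be a Borel probability measure on $X$ which vanishes on singletons and is concentrated on $D_P(a,b)\subseteq\alpha(I)$. Define
\[
v(x)=\mu(D_P(a,x)),\qquad x\in P.
\]
Then $v(a)=0$ and $v(b)=1$.

Let $K\subseteq P$ be a continuum and let $x,y\in K$. Whenever a continuum $L\subseteq P$ contains $a$ and $x$, the continuum $L\cup K$ contains $a$ and $y$. Intersecting over all $L$, we get $D_P(a,y)\subseteq D_P(a,x)\cup K$. By symmetry,
\begin{equation}\label{key}
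|v(x)-v(y)|\le\mu(K).
\end{equation}

By \eqref{key} and Theorem \ref{arcs}, we have $\diam v(U)\le\mu(U)$ for every connected open $U\subseteq P$. Each $x\in P$ has connected open neighborhoods of arbitrarily small measure, because $\mu(\{x\})=0$. If $x\notin\alpha(I)$, it has one of measure zero. Hence $v$ is continuous, and it is locally constant on $P\setminus\alpha(I)$.

For $t\in I$, \eqref{key} also gives
\[
v(\alpha(t))\le\mu(\alpha([0,t]))\qquad\text{and}\qquad 1-v(\alpha(t))\le\mu(\alpha([t,1])).
\]
The right-hand sides add up to $1$, so both inequalities are equalities. Thus the continuous function $v\circ\alpha$ is nondecreasing and runs from $0$ to $1$.
\end{proof}

\begin{thm}\label{thmcut}
A Peano continuum $X$ with uncountably many cut points is a topological fractal, and its witnessing number is two.
\end{thm}

\begin{proof}
Observation \ref{pigeonhole} and Proposition \ref{staircase} provide $\alpha$ and $v$ with $P=X$. The function $v$ is onto $I$ and $\Var(v\circ\alpha)=1<2$. So Lemmas \ref{curve} and \ref{criterion}, applied to $u=v$, give two witnessing maps. A single witnessing map would be onto, as would all its iterates, which is impossible since $\diam X>0$.
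\end{proof}

\begin{thm}\label{thmlocal}
A Peano continuum $X$ with uncountably many local cut points is a topological fractal, and its witnessing number is at most three.
\end{thm}

\begin{proof}
Take $P$ from Observation \ref{pigeonhole} and $\alpha,v$ from Proposition \ref{staircase}. Choose an open set $W$ with $\alpha(I)\subseteq W\subseteq\cl(W)\subseteq P$. The function $v$ is locally constant on the compact set $\partial W\subseteq P\setminus\alpha(I)$, so $v(\partial W)$ is finite. Pick $0<s<t<1$ with $[s,t]\cap v(\partial W)=\emptyset$. Let $\tau:I\to I$ be the tent function which vanishes outside $(s,t)$, equals $1$ at $(s+t)/2$ and is affine on both halves of $[s,t]$. Put
\[
u=\tau\circ v\ \text{ on }W,\qquad u=0\ \text{ on }X\setminus W.
\]
Since $\tau\circ v$ vanishes on a neighborhood of $\partial W$, the function $u$ is continuous on $X$ and locally constant on $X\setminus\alpha(I)$. Moreover $u\circ\alpha=\tau\circ(v\circ\alpha)$, where $v\circ\alpha$ is a nondecreasing surjection. Hence $u$ is onto $I$ and $\Var(u\circ\alpha)=\Var(\tau)=2<3$. Lemmas \ref{curve} and \ref{criterion} finish the proof.
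\end{proof}

\section{Final remarks}

One may ask whether Lemma \ref{criterion} settles further cases of Hata's problem. It does not: its hypothesis characterizes the continua treated above.

\begin{prop}
Let $X$ be a Peano continuum. Continuous surjections $u:X\to I$ and $\gamma:I\to X$ with $\Var(u\circ\gamma)<\infty$ exist if and only if $X$ has uncountably many local cut points. They can be chosen with $\Var(u\circ\gamma)<2$ if and only if $X$ has uncountably many cut points.
\end{prop}

\begin{proof}
Such maps were constructed in the proofs of Theorems \ref{thmcut} and \ref{thmlocal}. Conversely, let $u,\gamma$ be given, and for $y\in I$ let $N(y)\in\N\cup\{\infty\}$ be the number of solutions of $u(\gamma(t))=y$. The Banach indicatrix theorem \cite[Chapter VIII]{Natanson} states that $\int_0^1N(y)\,dy=\Var(u\circ\gamma)$. Since $\gamma$ is onto, the fiber $u^{-1}(y)$ has at most $N(y)$ points. So if the variation is finite, then uncountably many fibers are finite, and if it is less than two, then uncountably many fibers are singletons.

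Let $0<y<1$ have a finite fiber. The open sets $G=\{u<y\}$ and $H=\{u>y\}$ are nonempty, and their union is dense because $X$ has no isolated points. By connectedness there is $x\in\cl(G)\cap\cl(H)$, and necessarily $u(x)=y$. If $U$ is a connected neighborhood of $x$ containing no other point of the fiber, then $G$ and $H$ split $U\setminus\{x\}$ into two nonempty relatively open sets. Hence $x$ is a local cut point. If the fiber is a singleton, we may take $U=X$, and $x$ is a cut point.
\end{proof}

In particular, the questions from \cite{KV} about the Hilbert cube and about general rim-finite continua are out of reach of Lemma \ref{criterion}.

\begin{thebibliography}{NFM16}

\bibitem[Dum12]{Dumitru}
D.~Dumitru.
Attractors of topological iterated function system.
\emph{Annals of Spiru Haret University, Mathematics-Informatics Series}, 8(2):11--16, 2012.

\bibitem[Hat85]{Hata}
M.~Hata.
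On the structure of self-similar sets.
\emph{Japan J. Appl. Math.}, 2(2):381--414, 1985.

\bibitem[Hut81]{Hutchinson}
J.~E. Hutchinson.
Fractals and self-similarity.
\emph{Indiana Univ. Math. J.}, 30:713--747, 1981.

\bibitem[Kec95]{Kechris}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, New York, 1995.

\bibitem[KV22]{KV}
K.~Karasov\'a and B.~Vejnar.
Topological fractals revisited.
arXiv:2209.15394, 2022.

\bibitem[Nad92]{Nadler}
S.~B. Nadler, Jr.
\emph{Continuum Theory: An Introduction}.
Marcel Dekker, New York, 1992.

\bibitem[Nat55]{Natanson}
I.~P. Natanson.
\emph{Theory of Functions of a Real Variable}, Vol.~I.
Ungar, New York, 1955.

\bibitem[NFM15]{NowakFM}
M.~Nowak and M.~Fern\'andez-Mart\'{\i}nez.
Counterexamples for IFS-attractors.
arXiv:1510.03391, 2015.

\bibitem[Now20]{Nowak}
M.~Nowak.
Peano continua with self regenerating fractals.
arXiv:2003.11929, 2020.

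\bibitem[San03]{Sanders}
M.~J. Sanders.
Non-attractors of iterated function systems.
\emph{Texas Project NexT e-Journal}, 1:1--9, 2003.

\bibitem[SS]{StachoSzabo}
L.~L. Stach\'o and L.~I. Szab\'o.
Lipschitzian retracts and curves as fractals.
\url{https://www.math.u-szeged.hu/~stacho/HTM2/PUB/period07.pdf}.

\bibitem[Vej26]{Vejnar}
B.~Vejnar.
The circle as a topological fractal.
arXiv:2609.21611, 2026.

\end{thebibliography}

\end{document}
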